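\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}

\title[Euler characteristics and the canonical class]{The Euler characteristic of varieties with very positive canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$, and let $H$ be very ample. We show that $(-1)^n\chi(X)>0$ whenever $K_X-\frac92n(n-1)H$ is pseudoeffective, with no hypothesis on the cotangent bundle or the fundamental group. We deduce that for a smooth $n$-fold of large degree in $\PP^N$, with $N\leq 2n-2$, the Euler characteristic has the sign, and satisfies the optimal order of lower bound, that it would for a complete intersection. For $n>2N/3$ this is predicted by Hartshorne's conjecture. The proof rests on an inequality between polar classes, which we obtain from the second moment of certain twisted logarithmic Hodge numbers.
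\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$, and $\chi(X)$ denotes the topological Euler characteristic. In 1974, Hartshorne \cite{Ha} proposed an explanation for the scarcity of submanifolds of small codimension in projective space.

\begin{conj}[Hartshorne]\label{conj_H}
A smooth subvariety of $\PP^N$ of dimension $n>2N/3$ is a complete intersection.
\end{conj}

The conjecture makes a prediction about topology. If $X\subset \PP^N$ is a smooth complete intersection of dimension $n$, codimension $e$ and large degree $d$, then $(-1)^n\chi(X)\geq c\,d^{N/e}$, where $c>0$ depends only on $N$. The exponent cannot be improved; see Section \ref{sec_examples}.

\begin{prob}\label{prob}
Does the same inequality hold for every smooth subvariety of small codimension and large degree? In particular, does $\chi(X)$ have sign $(-1)^n$, and does it bound the degree?
\end{prob}

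The theorems of Barth and Larsen \cite[Section 3.2]{La} determine $b_j(X)$ for $j\leq 2n-N$, but say nothing near the middle degree. Schneider \cite{Sch} proved that for $N\le 2n-2$ the subvarieties which are not of general type have bounded degree, and Zak \cite{Za} gave upper bounds for Betti numbers in terms of the degree. We know of no earlier answer to Problem \ref{prob}. Our first result answers it in the whole range where Barth's theorem gives $b_2(X)=1$.

\begin{thm}\label{thm_codim}
Let $X\subset\PP^N$ be a smooth variety of dimension $n$, degree $d$ and codimension $e$, with $1\leq e\leq n-2$. If $d\geq (5n^2)^e$, then
\[
(-1)^n\chi(X)\geq \frac{d^{N/e}}{(4n^2)^n}.
\]
Hence, for each $b$, the smooth $n$-folds in $\PP^{2n-2}$ with $(-1)^n\chi(X)\leq b$ form finitely many families.
\end{thm}

The inequality $(-1)^n\chi(X)\geq 0$ is the one in the Hopf conjecture. It is known when the cotangent bundle is nef \cite{BG,FL,DPS}, and under various assumptions on the fundamental group \cite{Gr,DW}. The varieties in Theorem \ref{thm_codim} are simply connected and may contain lines, so neither approach applies. We show that enough positivity of the canonical class alone forces the sign.

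\begin{thm}\label{thm_main}
Let $X$ be a smooth projective variety of dimension $n\geq 2$, let $H$ be an ample and globally generated line bundle, and let $t\geq \frac92n(n-1)$ be a real number. Assume that either
\begin{enumerate}
\item[(a)] $H$ is very ample and $K_X-tH$ is pseudoeffective, or
\item[(b)] $K_X-tH$ is nef.
\end{enumerate}
Set
\[
\rho=2+\frac{2t-9n(n-1)}{n(3n-1)}\geq 2.
\]
Then
\begin{equation}\label{eq_sign}
(-1)^n\chi(X)\geq \rho^{n-2}(\rho-1)^2H^n>0,
\end{equation}
and
\begin{equation}\label{eq_betti}
(\rho-2)\sum_{j\neq n}b_j(X)\leq 6\,(-1)^n\chi(X).
\end{equation}
\end{thm}

Thus, when $t$ is large compared with $n^2$, all but a fraction $O(n^2/t)$ of the cohomology of $X$ lies in the middle degree. If $K_X$ is proportional to $H$, we can also control the other Chern numbers.

\begin{cor}\label{cor_chern}
For each $n\geq 2$ there are constants $k_n$ and $\epsilon_n>0$ with the following property. Let $X$ be a smooth projective $n$-fold such that $K_X$ is numerically equivalent to $kH$, with $H$ very ample and $k\geq k_n$. Then for every partition $\lambda$ of $n$,
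\[
\epsilon_nK_X^n\leq (-1)^nc_\lambda(X)\leq 2K_X^n.
\]
This applies to all but finitely many families of smooth $n$-folds in $\PP^{2n-2}$.
\end{cor}

\begin{remark}
We do not prove Conjecture \ref{conj_H}, only the numerical consequence stated in Problem \ref{prob}. There is also a conjecture in \cite{Li2} that $(-1)^n\chi(X)>0$ for a compact K\"ahler manifold with nonpositive bisectional curvature and quasi-negative Ricci curvature. Theorem \ref{thm_main} gives its conclusion only under (a) or (b), and so does not settle it either. We do not claim that the constant $\frac92n(n-1)$ is optimal.
\end{remark}

All of these results come from one inequality. Let $J$ be the bundle of first order jets of $H$, and define the \emph{polar classes} and \emph{polar degrees} of $(X,H)$ by
\[
P_j=c_j(J),\qquad \delta_i=H^i\cdot P_{n-i}.
\]
When $H$ is very ample and the dual variety is a hypersurface, $\delta_0$ is its degree. For $m\geq 0$, put
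\[
C_m=\frac{m(3m-1)}{2}.
\]

\begin{thm}\label{thm_polar}
Let $X$ be a smooth projective variety of dimension $n\geq 1$, and let $H$ be ample and globally generated. Then
\[
(K_X+2H)\cdot P_{n-1}\leq C_n\delta_0+C_{n-1}\delta_1.
\]
\end{thm}

Here is an outline of the argument. Let $D$ be the sum of two general members of $|H|$. The bundle $\Omega^p_X(\log D)\otimes H^{-1}$ has cohomology only in degree $n-p$. The dimensions of these groups define a measure of total mass $\delta_0$ on $\{0,\dots,n\}$, whose second moment about $n/2$ is therefore at most $n^2\delta_0/4$. Riemann--Roch expresses this moment through an alternating sum of intersection numbers. When we add the corresponding sum for a hyperplane section, everything cancels except $(K_X+2H)\cdot P_{n-1}$. This gives Theorem \ref{thm_polar}. Next, $P_{n-1}$ is an effective curve class, so positivity of $K_X-tH$ forces $\delta_0\geq\rho\delta_1$. Repeating this on linear sections shows that the polar degrees decrease geometrically. Since $\chi(X)$ is an alternating combination of them, Theorem \ref{thm_main} follows.

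Several ingredients are known. The vanishing theorem is a special case of those of Esnault and Viehweg \cite[\S6]{EV}; we include its short proof. The Riemann--Roch computation is a twisted logarithmic form of the identity of Libgober and Wood \cite{LW}, which expresses $c_1c_{n-1}$ in terms of Hodge numbers. Signs of the coefficients of the $\chi_y$-genus were used to obtain Chern number inequalities for K\"ahler hyperbolic manifolds by Li \cite{Li1}; see also \cite{LR}. The relations between polar degrees and Betti numbers in Section \ref{sec_polar} are classical; see \cite{Za}.

\section{Examples}\label{sec_examples}

Let $X\subset\PP^N$ be a smooth complete intersection of multidegree $(d_1,\dots,d_e)$, and let $m=\max d_i$. From $c(\Omega^1_X)=(1-H)^{N+1}/\prod(1-d_iH)$ we get, for fixed $N$,
\[
(-1)^n\chi(X)=d\,\big(h_n(d_1,\dots,d_e)+O(m^{n-1})\big),
\]
where $h_n$ is the complete symmetric polynomial. We have $h_n\geq m^n\geq d^{n/e}$, and $h_n$ is a constant multiple of $d^{n/e}$ when the $d_i$ are equal. So the exponent in Theorem \ref{thm_codim} is sharp.

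Codimension two shows why positivity of the normal bundle $\cN$ is not enough. Suppose that $n\geq 4$, and that the Chern roots of $\cN$ are $re^{\pm i\theta}H$, with $r=\sqrt d$ and $0<\theta<\pi$. Then
\[
(-1)^n\chi(X)=d\left(\frac{\sin (n+1)\theta}{\sin\theta}\,r^n+O(r^{n-1})\right).
\]
Nonnegativity of the Schur classes of $\cN$ amounts to $\theta\leq \pi/(n+1)$, and the leading term vanishes at the endpoint. Theorem \ref{thm_codim} keeps $\theta$ a definite distance from this endpoint when $d$ is large.

Case (b) of Theorem \ref{thm_main} is suited to branched coverings. Let $f:X\to\PP^n$ be finite with $X$ smooth and $n\geq 2$, let $R$ be the ramification divisor, and let $H=f^*\OO(1)$. The theorem applies as soon as $R-(\frac92n(n-1)+n+1)H$ is nef, however singular $R$ may be.

Finally, it is not enough to assume that $X$ is of general type. Blowing up a point increases $\chi(X)$ by $n-1$, so for odd $n\geq 3$ every birational class contains varieties for which the sign is wrong.

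\section{Polar classes}\label{sec_polar}

From now on, $X$ is a smooth projective variety of dimension $n$, $K=K_X$, and $H$ is ample and globally generated. Let $X_i$ be the intersection of $i$ general members of $|H|$. It is smooth of dimension $n-i$, connected for $i<n$, and empty for $i>n$. We set $\delta_i=0$ for $i>n$. Note that $\delta_n=H^n$.

The jet bundle has rank $n+1$ and fits into an exact sequence
\[
0\to\Omega^1_X\otimes H\to J\to H\to 0.
\]
Tensoring with $H^{-1}$, we obtain
\begin{equation}\label{eq_cotangent}
c(\Omega^1_X)=\sum_{j=0}^nP_j\,(1-H)^{n+1-j}.
\end{equation}
In degree $n$ this reads
\begin{equation}\label{eq_euler}
(-1)^n\chi(X)=\sum_{i\geq 0}(-1)^i(i+1)\delta_i.
\end{equation}
The conormal bundle of $X_1$ is $H^{-1}$, so $J|_{X_1}$ is an extension of the jet bundle of $(X_1,H)$ by $\OO_{X_1}$. Hence the polar classes of $X_i$ are the restrictions of those of $X$, and the polar degrees of $X_i$ are $\delta_i,\delta_{i+1},\dots,\delta_n$.

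\begin{lemma}\label{lemma_positive}
Let $M$ be a real divisor class. Assume that $H$ is very ample and $M$ is pseudoeffective, or that $M$ is nef. Then
\[
M\cdot H^i\cdot P_{n-i-1}\geq 0\qquad\text{for }0\leq i<n.
\]
\end{lemma}

\begin{proof}
If $H$ is very ample, then $J$ is globally generated. The inequality then holds for every prime divisor $M$ by \cite[Example 12.1.7]{Fu}, and for pseudoeffective $M$ by linearity and continuity.

Now let $M$ be nef. After replacing $X$ by $X_i$, it is enough to show that $P_{n-1}$ is the class of an effective cycle, possibly zero. This is clear for $n=1$, so let $n\geq 2$. Put $m=\dim|H|$, let $f:X\to\PP^m$ be the associated finite morphism, and consider
\[
\Sigma=\{(x,[s])\in X\times|H| : \text{the $1$-jet of $s$ vanishes at $x$}\}.
\]
Since $f$ is finite, generic smoothness shows that the locus where $df$ has rank $r$ has dimension at most $r$. Over a point of this locus, the fiber of $\Sigma$ is a linear subspace of codimension $r+1$ in $|H|$. Therefore $\dim\Sigma\leq m-1$, and the preimage in $\Sigma$ of a general plane in $|H|$ has dimension at most one. Its image in $X$ is the locus where the jets of three general sections are linearly dependent. As $J$ has rank $n+1$, this degeneracy locus is empty or has the expected codimension $n-1$. By \cite[Theorem 14.4]{Fu}, $c_{n-1}(J)$ is represented by an effective cycle supported on it.
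\end{proof}

\begin{lemma}\label{lemma_betti}
For $0\leq i\leq n$, we have $b_{n-i}(X)\leq \delta_i+\delta_{i+2}+\delta_{i+4}+\cdots$.
\end{lemma}

\begin{proof}
Applying \eqref{eq_euler} to $X$, $X_1$ and $X_2$ gives
\[
\delta_0=(-1)^n\big(\chi(X)-2\chi(X_1)+\chi(X_2)\big).
\]
By Poincar\'e duality and the Lefschetz hyperplane theorem, the right side equals
\[
\big(b_n(X)-b_{n-2}(X)\big)+2\big(b_{n-1}(X_1)-b_{n-1}(X)\big)+\big(b_{n-2}(X_2)-b_{n-2}(X)\big),
\]
and the last two terms are nonnegative. So $b_n(X)\leq\delta_0+b_{n-2}(X)$, which also holds for a finite set of points. Using this on $X_i$, and the Lefschetz theorem again, we find
\[
b_{n-i}(X)\leq b_{n-i}(X_i)\leq\delta_i+b_{n-i-2}(X_i)=\delta_i+b_{n-i-2}(X).
\]
The lemma follows by iteration.
\end{proof}

\section{Logarithmic Hodge numbers}

In this section $n\geq 1$. Let $D_1,D_2$ be general members of $|H|$, so that $D=D_1+D_2$ has simple normal crossings. For $0\leq p\leq n$, put
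\[
F^p=\Omega^p_X(\log D)\otimes H^{-1},\qquad w_p=(-1)^{n-p}\chi(X,F^p).
\]

\begin{lemma}\label{lemma_vanishing}
We have $H^q(X,F^p)=0$ for $p+q\neq n$. In particular, $w_p\geq 0$.
\end{lemma}

\begin{proof}
For $I\subset\{1,2\}$, let $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$. The weight filtration on $F^p$ has graded pieces which are sums of the sheaves $\Omega^{p-|I|}_{D_I}\otimes H^{-1}$. By the Akizuki--Nakano theorem on $D_I$, such a sheaf has no cohomology in degree $q$ when $p-|I|+q<n-|I|$. This proves the vanishing for $p+q<n$.

Since $\OO_X(D)\cong H^{2}$, the wedge product gives
\[
(F^p)^\vee\otimes\Omega^n_X\cong\Omega^{n-p}_X(\log D)\otimes\OO_X(-D)\otimes H\cong F^{n-p}.
\]
The case $p+q>n$ now follows from Serre duality.
\end{proof}

We next compute two moments of the sequence $w_p$. Define
\begin{equation}\label{eq_S}
S(X)=\sum_{i=1}^n(-1)^{i-1}\big(K+(i+1)H\big)\cdot H^{i-1}\cdot P_{n-i},
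\end{equation}
and let $S=0$ in dimension zero.

\begin{prop}\label{prop_moments}
We have
\[
\sum_pw_p=\delta_0\qquad\text{and}\qquad 3\sum_p(n-2p)^2w_p=2S(X)+n\delta_0.
\]
\end{prop}

\begin{proof}
By the residue sequence, $[\Omega^1_X(\log D)]=[\Omega^1_X]+2[\OO_X]-2[H^{-1}]$ in $K$-theory. Let $x_1,\dots,x_n$ be the Chern roots of the tangent bundle. For $y\neq 1$, the Hirzebruch--Riemann--Roch theorem gives
\[
\sum_pw_py^p=(-1)^n\int_X\frac{e^{-H}(1-y)^2}{(1-ye^{-H})^2}\prod_{i=1}^n\frac{x_i(1-ye^{-x_i})}{1-e^{-x_i}}.
\]
Set $y=e^{-2u}$ with $u\neq0$ real, and multiply by $e^{nu}$. The identity becomes
\[
\sum_pw_pe^{(n-2p)u}=(-1)^n\int_X\frac{\sinh^2u}{\sinh^2(u+H/2)}\prod_{i=1}^n\frac{x_i\sinh(u+x_i/2)}{\sinh(x_i/2)}.
\]
Let $\sigma=\sinh u$. The integral is unchanged if we multiply $H$ and all the $x_i$ by $-2\sigma$, and divide the integrand by $(-2\sigma)^n$. In terms of the Chern roots $a_i=-x_i$ of $\Omega^1_X$, this yields
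\begin{equation}\label{eq_AB}
\sum_pw_pe^{(n-2p)u}=\int_XB(-H)^{-2}\prod_{i=1}^nA(a_i),
\end{equation}
where
\[
A(z)=z\cosh u+\sigma z\coth(\sigma z),\qquad B(z)=\cosh(\sigma z)+\cosh u\,\frac{\sinh(\sigma z)}{\sigma}.
\]
Modulo $u^4$, we have
\begin{align*}
A(z)&\equiv 1+z+u^2\Big(\frac z2+\frac{z^2}3\Big)
=(1+z)\Big[1+u^2\Big(\frac z3+\frac{z}{6(1+z)}\Big)\Big],\\
B(z)&\equiv 1+z+u^2\Big(\frac z2+\frac{z^2}2+\frac{z^3}6\Big)
=(1+z)\Big[1+u^2\Big(\frac z3+\frac{z^2}6+\frac{z}{6(1+z)}\Big)\Big].
\end{align*}
Let $\gamma=(1-H)^{-2}\prod_i(1+a_i)$, and write $\gamma_j$ for its component of degree $j$. Logarithmic differentiation shows that
\[
\gamma\cdot\Big(\sum_i\frac{a_i}{1+a_i}+\frac{2H}{1-H}\Big)=\sum_jj\gamma_j.
\]
So, modulo $u^4$, the integrand in \eqref{eq_AB} is
\[
\gamma+\frac{u^2}{3}(K+2H-H^2)\gamma+\frac{u^2}{6}\sum_jj\gamma_j.
\]
Comparing the coefficients of $1$ and $u^2$, we get
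\begin{equation}\label{eq_moments}
\sum_pw_p=\gamma_n,\qquad 3\sum_p(n-2p)^2w_p=2\big((K+2H)\gamma_{n-1}-H^2\gamma_{n-2}\big)+n\gamma_n.
\end{equation}

By \eqref{eq_cotangent}, $\gamma=\sum_{i=0}^nP_{n-i}(1-H)^{i-1}$. Therefore $\gamma_n=\delta_0$, and
\[
\gamma_{n-1}=\sum_{i=1}^n(-H)^{i-1}P_{n-i},\qquad \gamma_{n-2}=\sum_{i=2}^n(i-1)(-H)^{i-2}P_{n-i}.
\]
It follows that $(K+2H)\gamma_{n-1}-H^2\gamma_{n-2}=S(X)$. Substituting into \eqref{eq_moments} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_polar}]
By Lemma \ref{lemma_vanishing}, $\sum_p(n-2p)^2w_p\leq n^2\sum_pw_p$. Proposition \ref{prop_moments} then gives $S(X)\leq C_n\delta_0$. In the same way, $S(X_1)\leq C_{n-1}\delta_1$; for $n=1$ both sides are zero.

The canonical class of $X_1$ is the restriction of $K+H$, and its polar classes are the restrictions of the $P_j$. After shifting the index in \eqref{eq_S}, we have
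\[
S(X_1)=\sum_{i=2}^n(-1)^{i}\big(K+(i+1)H\big)\cdot H^{i-1}\cdot P_{n-i}.
\]
Hence $S(X)+S(X_1)=(K+2H)\cdot P_{n-1}$, and the theorem follows by adding the two inequalities.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Each $\delta_i$ is nonnegative, by Lemma \ref{lemma_vanishing} and Proposition \ref{prop_moments} applied to $X_i$. Since $2C_n+C_{n-1}=\frac92n(n-1)+2$, we can write
\begin{equation}\label{eq_rho}
\rho=\frac{t+2-C_{n-1}}{C_n}.
\end{equation}
Let $0\leq i<n$. Lemma \ref{lemma_positive} with $M=K-tH$, followed by Theorem \ref{thm_polar} for $X_i$, gives
\[
(t+i+2)\,\delta_{i+1}\leq\big(K+(i+2)H\big)\cdot H^i\cdot P_{n-i-1}\leq C_{n-i}\delta_i+C_{n-i-1}\delta_{i+1}.
\]
The sequence $C_m$ is increasing, so
\begin{equation}\label{eq_decay}
\delta_i\geq\rho\,\delta_{i+1}.
\end{equation}
This is also true for $i\geq n$. In particular, $\delta_i\geq\rho^{n-i}H^n$ for $0\le i\leq n$.

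Now group the terms of \eqref{eq_euler} in pairs. Since $\rho\geq 2$, for even $i\geq2$ we have
\[
(i+1)\delta_i-(i+2)\delta_{i+1}\geq\frac i2\,\delta_i.
\]
Consequently,
\begin{equation}\label{eq_last}
(-1)^n\chi(X)\geq\delta_0-2\delta_1+\delta_2\geq(\rho-2)\delta_1+\delta_2\geq\big((\rho-2)\rho^{n-1}+\rho^{n-2}\big)H^n,
\end{equation}
which is \eqref{eq_sign}.

By Poincar\'e duality, Lemma \ref{lemma_betti} and \eqref{eq_decay},
\[
\sum_{j\neq n}b_j(X)\leq 2\sum_{i\geq 1}\sum_{l\geq 0}\delta_{i+2l}\leq\frac{2\delta_1}{(1-\rho^{-1})(1-\rho^{-2})}\leq\frac{16}{3}\,\delta_1.
\]
Since $(\rho-2)\delta_1\leq(-1)^n\chi(X)$ by \eqref{eq_last}, this proves \eqref{eq_betti}.
\end{proof}

For the last two proofs, recall that the Schur classes of a globally generated bundle $E$ have nonnegative degree on every subvariety of the corresponding dimension \cite[Example 12.1.7]{Fu}. If $\mu$ is a partition of $m$, then Pieri's rule shows that $c_\mu-c_m$ and $c_1^m-c_\mu$ are nonnegative combinations of Schur polynomials. Thus, for $m\leq n$,
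\begin{equation}\label{eq_schur}
0\leq c_m(E)\cdot H^{n-m}\leq c_\mu(E)\cdot H^{n-m}\leq c_1(E)^m\cdot H^{n-m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_codim}]
Let $H$ be the hyperplane class. Since $2n-N\geq 2$, Barth's theorem gives $b_2(X)=1$. So $K$ is numerically equivalent to $kH$ for some $k$. The normal bundle $\cN$ is globally generated, with $c_1(\cN)=(k+N+1)H$, and $c_e(\cN)=dH^e$ by the self-intersection formula. By \eqref{eq_schur},
\begin{equation}\label{eq_level}
k+N+1\geq d^{1/e}.
\end{equation}
Put $r=d^{1/e}$, so that $r\geq 5n^2$. As $N\leq 2n-2$, we get $k\geq r-2n+1>\frac92n(n-1)$. Therefore Theorem \ref{thm_main} applies with $t=k$. Using \eqref{eq_rho} and $C_n+C_{n-1}=3n^2-4n+2$, we find
\[
\rho-1=\frac{k-3n^2+4n}{C_n}\geq\frac{r-3n^2}{3n^2/2}\geq\frac{4r}{15n^2}>\frac{r}{4n^2}.
\]
By \eqref{eq_sign},
\[
(-1)^n\chi(X)\geq(\rho-1)^nd\geq\frac{r^nd}{(4n^2)^n}=\frac{d^{N/e}}{(4n^2)^n}.
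\]
Thus an upper bound on $(-1)^n\chi(X)$ bounds $d$. Smooth subvarieties of $\PP^N$ of bounded degree form finitely many families, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_chern}]
Let $d=H^n$, so that $K^n=k^nd$. The bundle $J$ is globally generated, and $P_1=(k+n+1)H$. By \eqref{eq_cotangent}, the difference $c_\lambda(\Omega^1_X)-c_\lambda(J)$ is a linear combination of numbers $c_\mu(J)\cdot H^i$ with $i\geq 1$, whose coefficients depend only on $\lambda$. By \eqref{eq_schur}, this difference is $O(k^{n-1}d)$ as $k\to\infty$, with a constant depending only on $n$.

For $k\geq\frac92n(n-1)$, inequalities \eqref{eq_decay} and \eqref{eq_schur} give
\[
\rho^nd\leq\delta_0\leq c_\lambda(J)\leq(k+n+1)^nd,
\]
where $\rho$ is given by \eqref{eq_rho} with $t=k$. Since $\rho/k\to 1/C_n$, the corollary holds with $\epsilon_n=\frac12C_n^{-n}$ and $k_n$ sufficiently large. Its last assertion follows from \eqref{eq_level}.
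\end{proof}

\end{document}
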